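# Two Cuts Suffice for the Join Levels of the Trotter-Weil Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Trotter-Weil hierarchy divides the variety **DA** of finite monoids into corners $\mathbf R_m$ and $\mathbf L_m$, their intersections, and their joins. Kufleitner and Lauser proved that each join level $\mathbf R_m\vee\mathbf L_m$ is defined by one identity of omega-terms and is therefore decidable. Their proof rests on the description of the corners by condensed rankers and on the theorem of Almeida and Azevedo for $m=2$.

We give a short proof which needs neither. It uses a single closure property of the corners, and it reaches each relevant factor of a word in two ways: by cutting first from the left and then from the right, and by cutting in the opposite order. The Almeida-Azevedo theorem is proved along the way. The same device separates the join levels from the intersection levels.

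## 1 Introduction

Trotter and Weil [12] used the classification of band varieties to single out an infinite hierarchy inside **DA**. Its corners $\mathbf R_m$ and $\mathbf L_m$ arise from the $\mathcal R$-trivial and the $\mathcal L$-trivial monoids by alternating two Mal'cev products [7]. This makes the corners and their intersections decidable. A join is harder to handle, because its definition puts no bound on the monoids which witness membership.

Almeida and Azevedo [1] found an identity for $\mathbf R_2\vee\mathbf L_2$, and Kufleitner and Lauser [5] reproved this result by combinatorics on words. In [4], the latter two authors showed that $\mathbf R_m\vee\mathbf L_m=\mathbf W_m$ for all $m\ge2$, where $\mathbf W_m$ is defined by a single identity. Their induction starts from the Almeida-Azevedo theorem. Its step uses the ranker description of the corners by Kufleitner and Weil [8], four rules for cutting ranker-equivalent words, and a further induction which carries ranker equivalence over to factors. Place [11] later showed, in a much more general setting, that mixed polynomial closure leads from one join level to the next, and he characterized this operator algebraically. For the Trotter-Weil hierarchy his recursion begins at $\mathbf R_2\vee\mathbf L_2$, so the identity for that level has to be supplied separately.

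In this paper we prove $\mathbf R_m\vee\mathbf L_m=\mathbf W_m$ for all $m\geq 2$ directly from the definitions. There are two simplifications.

The first replaces the ranker theory. Suppose that $u=p\,b\,w\,a\,q$, where the last $b$ and the first $a$ of $u$ are displayed. We can extract $w$ by cutting at the first $a$ and then at the last $b$, or the other way round. The first order lets $\mathbf R_m$ compute whatever $\mathbf L_{m-1}$ can compute about $w$. The second lets $\mathbf L_m$ compute whatever $\mathbf R_{m-1}$ can. The same works for many cuts at once. All we have to know is that $\mathbf R_m$ is closed under cuts from the left and $\mathbf L_m$ under cuts from the right, and one small automaton shows this.

The second removes the base case. We descend from $\mathbf W_m$ to $\mathbf W_{m-1}$ by taking quotients of certain submonoids. For $m=2$ these quotients are trivial, so the general argument covers this level, too.

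Several ingredients are due to others. Merging an $\mathcal R$-factorization with an $\mathcal L$-factorization, ordering the markers by subwords, and exchanging the gaps from left to right is the scheme of [4, 5]. The calculations in Lemma 4 and in the easy inclusion of Theorem 1 come from [4]; a related two-sided quotient is used by Henriksson and Kufleitner [3]. Lemma 1 is a special case of closure under deterministic products [9], and Lemma 3 is a familiar property of **DA**. The two descriptions of the factor $w$ occur in one case of the proof of [4, Lemma 5] and in the work of Kufleitner and Wächter [6], and the same idea underlies the relation between mixed products and join levels [11]. Our contribution is the reduction of the whole theorem to this idea. All lemmas are proved in full.

## 2 Preliminaries

**Words.** Let $A$ be a finite alphabet. We write $1$ for the empty word and $\alpha(u)$ for the set of letters of $u\in A^*$. Subwords are scattered subwords.

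**Finite Monoids.** In a finite monoid $M$, the idempotent power of $x$ is $x^\omega$. We write $x\mathrel{\mathcal R}y$ for $xM=yM$ and $x\mathrel{\mathcal L}y$ for $Mx=My$. The congruence $\sim_K$ relates $x$ and $y$ if $ex=ey$ for every idempotent $e$ with $ex\mathrel{\mathcal R}e$ or $ey\mathrel{\mathcal R}e$. Its left-right dual is $\sim_D$. For arbitrary $s\in M$ we have

$$x\sim_K y\ \text{ and }\ sx\mathrel{\mathcal R}s\quad\Longrightarrow\quad sx=sy.\tag{1}$$

Indeed, if $s=sxz$, then $e=(xz)^\omega$ satisfies $s=se$ and $ex\mathrel{\mathcal R}e$.

**Varieties of Finite Monoids.** Varieties are classes of finite monoids closed under submonoids, quotients, and finite direct products. The join $\mathbf V\vee\mathbf V'$ consists of the quotients of submonoids of products $N\times N'$ with $N\in\mathbf V$ and $N'\in\mathbf V'$. The first corners are the varieties of $\mathcal R$-trivial and of $\mathcal L$-trivial monoids [10],

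$$\mathbf R_2=[\![(zx)^\omega z=(zx)^\omega]\!],\qquad \mathbf L_2=[\![z(yz)^\omega=(yz)^\omega]\!].$$

For $m\ge3$, the higher corners are given by

$$M\in\mathbf R_m\iff M/{\sim_K}\in\mathbf L_{m-1},\qquad M\in\mathbf L_m\iff M/{\sim_D}\in\mathbf R_{m-1}.$$

These are the Mal'cev products of $\mathbf L_{m-1}$ with $\mathbf K$ and of $\mathbf R_{m-1}$ with $\mathbf D$; in particular, they are varieties [2]. Clearly $\mathbf L_{m-1}\subseteq\mathbf R_m$ and $\mathbf R_{m-1}\subseteq\mathbf L_m$.

Define omega-terms by $U_1=z$, $V_1=1$, and

$$U_{i+1}=(U_ix_i)^\omega\,U_i\,(y_iU_i)^\omega,\qquad V_{i+1}=(U_ix_i)^\omega\,V_i\,(y_iU_i)^\omega,$$

and let $\mathbf W_m=[\![U_m=V_m]\!]$. For $m\geq 2$ this is the variety of [4], where $U_m$ is written as $e_m\cdots e_1zf_1\cdots f_m$. The variety $\mathbf W_1$ is trivial. Left-right duality exchanges $\mathbf R_m$ with $\mathbf L_m$ and fixes $\mathbf W_m$.

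**Recognizable Maps.** Let $f$ and $g$ be maps with domain $A^*$. We say that $g$ *determines* $f$ if $g(u)=g(v)$ implies $f(u)=f(v)$. The map $f$ is *$\mathbf V$-recognizable* if it is determined by a homomorphism to a monoid in $\mathbf V$. We use four elementary facts.

- A finite tuple of $\mathbf V$-recognizable maps is $\mathbf V$-recognizable.
- If a surjective homomorphism $A^*\to M$ is $\mathbf V$-recognizable, then $M\in\mathbf V$.
- A homomorphism to a monoid in $\mathbf V\vee\mathbf V'$ is determined by a pair of homomorphisms to monoids $N\in\mathbf V$ and $N'\in\mathbf V'$. To see this, lift the images of the letters to $N\times N'$.
- The map $\alpha$ is a homomorphism to $(2^A,\cup)$. This monoid is in $\mathbf R_2\cap\mathbf L_2$ and hence in every corner.

## 3 Cuts

Let $r=a_1\cdots a_k$ be a subword of $u$. The *left factorization* of $u$ along $r$ is the unique factorization

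$$u=u_0a_1u_1\cdots a_ku_k\qquad\text{with } a_i\notin\alpha(u_{i-1})\text{ for } 1\le i\le k.$$

The possibly empty words $u_i$ are its *blocks*, and the displayed positions are its *markers*. For a map $f$ on $A^*$ we put

$$\mathsf X_rf(u)=\big(f(u_0),\dots,f(u_k)\big),$$

and $\mathsf X_rf(u)=\bot$ if $r$ is not a subword of $u$. The *right factorization* along $r$ requires $a_i\notin\alpha(u_i)$ instead, and it defines $\mathsf Y_rf$ in the same way.

Our first lemma is the closure property of the corners.

**Lemma 1** *Let $m\ge2$ and $r\in A^*$. If $f$ is $\mathbf R_m$-recognizable, then so is $\mathsf X_rf$. If $f$ is $\mathbf L_m$-recognizable, then so is $\mathsf Y_rf$.*

*Proof:* By duality we only treat the first claim. We may assume that $f$ is a homomorphism to some $N\in\mathbf R_m$. Let $r=a_1\cdots a_k$. Consider the deterministic automaton whose states are the tuples $(s_0,\dots,s_i)$ over $N$ with $0\le i\le k$. If $i<k$, the letter $a_{i+1}$ appends a new entry $1$. Every other letter $a$ replaces $s_i$ by $s_if(a)$. Let $\psi:A^*\to T$ be the homomorphism onto the transition monoid. The state reached from $(1)$ by reading $u$ determines $\mathsf X_rf(u)$, so it suffices to show $T\in\mathbf R_m$.

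Suppose $\psi(wu)\mathrel{\mathcal R}\psi(w)$, say $\psi(wuw')=\psi(w)$. Let $q=(s_0,\dots,s_i)$ be any state in the image of $\psi(w)$. Then $uw'$ labels a loop at $q$. Since tuples never get shorter, no letter of this loop appends an entry, and $s_if(u)f(w')=s_i$. Hence $s_if(u)\mathrel{\mathcal R}s_i$, and every word $v$ with $\alpha(v)=\alpha(u)$ leads from $q$ to $(s_0,\dots,s_{i-1},s_if(v))$.

If $m=2$, then $s_if(u)=s_i$. Thus $\psi(wu)=\psi(w)$, and $T$ is $\mathcal R$-trivial.

If $m\ge3$, let $\alpha(u)=\alpha(v)$ and $f(u)\sim_Kf(v)$. Then $s_if(u)=s_if(v)$ by (1), so $\psi(wu)=\psi(wv)$. Since $w$ was arbitrary and the roles of $u$ and $v$ can be exchanged, we get $\psi(u)\sim_K\psi(v)$. The homomorphism onto $T/{\sim_K}$ is therefore determined by homomorphisms to $2^A$ and to $N/{\sim_K}$. Both monoids are in $\mathbf L_{m-1}$, and hence so is $T/{\sim_K}$. □

Subwords tell us how a left and a right factorization interleave.

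**Lemma 2** *Let $r=a_1\cdots a_k$ and $r'=b_1\cdots b_\ell$ be subwords of $u$. Let $p_1<\dots<p_k$ be the markers of the left factorization along $r$, and let $q_1<\dots<q_\ell$ be those of the right factorization along $r'$. Given $r$ and $r'$, the subwords of $u$ of length at most $k+\ell$ determine, for all $i$ and $j$, whether $p_i<q_j$, $p_i=q_j$, or $p_i>q_j$.*

*Proof:* Put $q_{\ell+1}=|u|+1$. The markers form the leftmost embedding of $r$ and the rightmost embedding of $r'$. So, for $j\le\ell+1$, we have $p_i<q_j$ if and only if $a_1\cdots a_ib_j\cdots b_\ell$ is a subword of $u$. For $j\le \ell$, the position $q_j$ is the last $b_j$ before $q_{j+1}$. Hence $p_i=q_j$ if and only if $a_i=b_j$ and $q_j\le p_i<q_{j+1}$. □

## 4 Descending One Level

We now draw two conclusions from the identity $U_m=V_m$. The first one takes a single substitution.

**Lemma 3** *Let $m\ge2$, let $M\in\mathbf W_m$, and let $s,s',a\in M$. If $s\mathrel{\mathcal R}s'\mathrel{\mathcal R}s'a$, then $sa\mathrel{\mathcal R}s$. The dual statement holds for $\mathcal L$.*

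*Proof:* Write $s'=sz$ and $s=s'w$ with $w\in aM$. Put $e=(zw)^\omega$ and $e'=(wz)^\omega$. Then $se=s$, $ze'=ez$, and $(ezw)^\omega=e$, $(wez)^\omega=e'$. Substitute $w$ for all $x_i$ and $y_i$. By induction on $i\ge2$, the term $U_i$ evaluates to $ez$ and $V_i$ to $ee'$. Hence $s'=sez=see'=se'\in saM$, and so $sM=s'M\subseteq saM\subseteq sM$. □

For a homomorphism $\varphi:A^*\to M$ and $s,t\in M$ let

$$B_{s,t}=\{a\in A\mid s\varphi(a)\mathrel{\mathcal R}s\ \text{ and }\ \varphi(a)t\mathrel{\mathcal L}t\}.$$

Between $s$ and $t$, words over this alphabet behave as they would one level lower.

**Lemma 4** *Let $m\ge2$ and let $\varphi:A^*\to M$ be a homomorphism with $M\in\mathbf W_m$. There is a homomorphism $\mu$ from $A^*$ to a monoid in $\mathbf W_{m-1}$ such that, for all $s,t\in M$ and $u,v\in B_{s,t}^*$,*

$$\mu(u)=\mu(v)\quad\Longrightarrow\quad s\varphi(u)t=s\varphi(v)t.$$

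*Proof:* Fix $s$ and $t$, and let $S=\{x\in M\mid sx\mathrel{\mathcal R}s,\ xt\mathrel{\mathcal L}t\}$. For $x,y\in S$, Lemma 3 gives $sxy\mathrel{\mathcal R}sx\mathrel{\mathcal R}s$ and dually $xyt\mathrel{\mathcal L}t$. So $S$ is a submonoid. Define a congruence on $S$ by letting $x\approx y$ if $spxqt=spyqt$ for all $p,q\in S$.

We claim that $S/{\approx}$ is in $\mathbf W_{m-1}$. Let $U,V\in S$ be the values of $U_{m-1},V_{m-1}$ under some assignment in $S$, and let $p,q\in S$. Since $spU\mathrel{\mathcal R}s\mathrel{\mathcal R}sp$, some $x\in M$ satisfies $sp=spUx$. Dually, some $y\in M$ satisfies $qt=yUqt$. The identity $U_m=V_m$ with $x_{m-1}=x$ and $y_{m-1}=y$ yields

$$sp\,U\,qt=sp\,(Ux)^\omega U(yU)^\omega\,qt=sp\,(Ux)^\omega V(yU)^\omega\,qt=sp\,V\,qt.$$

Thus $U\approx V$, as claimed.

Let $\mu_{s,t}:A^*\to S/{\approx}$ send each $a\in B_{s,t}$ to the class of $\varphi(a)$, and all other letters to $1$. Take for $\mu$ the tuple of all $\mu_{s,t}$. □

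## 5 The Identity for the Joins

The next lemma carries out the cuts in both orders. Given a finite monoid $M$, we write $\mathsf Xf$ for the tuple of all $\mathsf X_rf$ with $|r|\le2|M|$, and similarly $\mathsf Yf$.

**Lemma 5** *Let $\varphi:A^*\to M$ and $\mu$ be as in Lemma 4, and suppose that a pair of maps $(\eta,\theta)$ determines $\mu$. Then $\varphi$ is determined by the pair*

$$F=\mathsf X(\alpha,\mathsf Y\theta),\qquad G=\mathsf Y(\alpha,\mathsf X\eta).$$

*Proof:* Let $F(u)=F(v)$ and $G(u)=G(v)$. In particular, $u$ and $v$ have the same subwords of length at most $2|M|$.

*The markers.* Read $u$ from left to right, and color a position red if its letter changes the $\mathcal R$-class of the image of the prefix. These classes strictly descend, so the red positions spell a word $r$ with $|r|<|M|$. They cut $u$ into red blocks. Let $u=pwp'$, where $w$ is a red block. The elements $s=\varphi(pw_0)$, for prefixes $w_0$ of $w$, are all $\mathcal R$-equivalent. By Lemma 3, each of them satisfies

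$$s\varphi(a)\mathrel{\mathcal R}s\qquad\text{for all }a\in\alpha(w).\tag{2}$$

Taking $w_0=w$ shows that the red letter following $w$, if there is one, does not occur in $w$. So the red positions are the markers of the left factorization of $u$ along $r$.

Dually, read $v$ from right to left, and color a position blue if its letter changes the $\mathcal L$-class of the image of the suffix. The blue positions are the markers of the right factorization of $v$ along a word $r'$ with $|r'|<|M|$, and the blue blocks of $v$ satisfy the dual of (2).

Now color red the markers of the left factorization of $v$ along $r$, and color blue those of the right factorization of $u$ along $r'$. A position may get both colors. By Lemma 2 we can write

$$u=u_0c_1u_1\cdots c_hu_h,\qquad v=v_0c_1v_1\cdots c_hv_h,$$

where the $c_i$ stand at exactly the colored positions, and each $c_i$ has the same colors in both words.

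*The gaps.* Fix $i$. The red blocks containing $u_i$ and $v_i$ are

$$w=u_jc_{j+1}u_{j+1}\cdots c_ku_k,\qquad w'=v_jc_{j+1}v_{j+1}\cdots c_kv_k\tag{3}$$

with the same indices $j\le i\le k$. They are corresponding blocks of the left factorizations along $r$. Hence $F(u)=F(v)$ gives $\alpha(w)=\alpha(w')$ and $\mathsf Y\theta(w)=\mathsf Y\theta(w')$.

The letters $c_{j+1},\dots,c_k$ are blue, and a blue letter does not occur in the gap to its right. So (3) displays the right factorizations of $w$ and $w'$ along $c_{j+1}\cdots c_k$, a word of length at most $|r'|$. It follows that $\theta(u_i)=\theta(v_i)$.

Dually, $G(u)=G(v)$ shows that the blue blocks containing $u_i$ and $v_i$ have the same alphabet and that $\eta(u_i)=\eta(v_i)$. Therefore $\mu(u_i)=\mu(v_i)$.

*The exchange.* Put $s_i=\varphi(u_0c_1\cdots u_{i-1}c_i)$ and $t_i=\varphi(c_{i+1}v_{i+1}\cdots c_hv_h)$, so that $s_0=t_h=1$. Every letter $a$ of $u_iv_i$ lies in $\alpha(w)=\alpha(w')$, and so $s_i\varphi(a)\mathrel{\mathcal R}s_i$ by (2). Dually, $\varphi(a)t_i\mathrel{\mathcal L}t_i$. Thus $u_i,v_i\in B_{s_i,t_i}^*$, and Lemma 4 gives $s_i\varphi(v_i)t_i=s_i\varphi(u_i)t_i$. By definition, $s_i\varphi(u_i)t_i=s_{i+1}\varphi(v_{i+1})t_{i+1}$ for $i<h$. Altogether,

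$$\varphi(v)=s_0\varphi(v_0)t_0=s_0\varphi(u_0)t_0=s_1\varphi(v_1)t_1=\dots=s_h\varphi(u_h)t_h=\varphi(u).\qquad\square$$

It remains to place $F$ and $G$ in the two corners.

**Theorem 1 (Kufleitner and Lauser [4])** *The equality $\mathbf R_m\vee\mathbf L_m=\mathbf W_m$ holds for every $m\ge2$.*

*Proof:* We use induction on $m$. For the inclusion from left to right, it suffices by duality to show $\mathbf R_m\subseteq\mathbf W_m$. For $m=2$ this is immediate from the identities. Let $m\ge3$ and $M\in\mathbf R_m$. Then $M/{\sim_K}\in\mathbf L_{m-1}\subseteq\mathbf W_{m-1}$. So under any assignment in $M$, the values $U,V$ of $U_{m-1},V_{m-1}$ satisfy $U\sim_KV$. For $e=(Ux_{m-1})^\omega$ we have $eU\mathrel{\mathcal R}e$, hence $eU=eV$. Thus $M$ satisfies $U_m=V_m$.

Conversely, let $\varphi:A^*\to M$ be a surjective homomorphism with $M\in\mathbf W_m$, and take $\mu$ from Lemma 4. We choose a pair $(\eta,\theta)$ which determines $\mu$ such that $\mathsf Y\theta$ is $\mathbf R_m$-recognizable and $\mathsf X\eta$ is $\mathbf L_m$-recognizable.

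- If $m=2$, then $\mu$ is constant, and we take $\eta=\theta$ constant. Then $\mathsf X\eta=\mathsf Y\theta$, and Lemma 1 shows that this map is recognizable in both $\mathbf R_2$ and $\mathbf L_2$.
- If $m\ge3$, then by induction $\mu$ is determined by homomorphisms $\eta$ and $\theta$ to monoids in $\mathbf R_{m-1}$ and $\mathbf L_{m-1}$, respectively. By Lemma 1, the map $\mathsf X\eta$ is recognizable in $\mathbf R_{m-1}\subseteq\mathbf L_m$, and $\mathsf Y\theta$ in $\mathbf L_{m-1}\subseteq\mathbf R_m$.

Applying Lemma 1 once more, we see that $F=\mathsf X(\alpha,\mathsf Y\theta)$ is $\mathbf R_m$-recognizable and $G=\mathsf Y(\alpha,\mathsf X\eta)$ is $\mathbf L_m$-recognizable. By Lemma 5 they determine $\varphi$. Hence $M\in\mathbf R_m\vee\mathbf L_m$. □

An identity can be tested in a finite monoid by trying all assignments.

**Corollary 1** *Membership of a finite monoid in $\mathbf R_m\vee\mathbf L_m$ is decidable, uniformly in $m\ge2$.* □

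## 6 Joins versus Intersections

Cutting in two orders also gives the second theorem of [4].

**Theorem 2** *For every $m\ge2$, the variety $\mathbf R_m\vee\mathbf L_m$ is a proper subclass of $\mathbf R_{m+1}\cap\mathbf L_{m+1}$.*

*Proof:* The inclusion $\mathbf R_m\cup\mathbf L_m\subseteq\mathbf R_{m+1}\cap\mathbf L_{m+1}$ is well known [8], so we only have to show strictness. Let $A$ be the set of variables of $U_m$, and define maps $g_1,\dots,g_m$ on $A^*$ as follows. Put $g_1=\alpha$. If $u=p\,x_i\,w\,y_i\,q$, where the last $x_i$ and the first $y_i$ of $u$ are displayed, put $g_{i+1}(u)=g_i(w)$. Otherwise put $g_{i+1}(u)=\bot$. Each of the two maps

$$\mathsf X_{y_i}(\alpha,\mathsf Y_{x_i}g_i)\qquad\text{and}\qquad\mathsf Y_{x_i}(\alpha,\mathsf X_{y_i}g_i)$$

determines $g_{i+1}$ on its own. By Lemma 1 and induction, $g_i$ is recognizable in both $\mathbf R_{i+1}$ and $\mathbf L_{i+1}$.

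Let $T$ be the quotient of $A^*$ which identifies $u$ and $v$ if $g_m(puq)=g_m(pvq)$ for all $p,q\in A^*$. Every homomorphism which determines $g_m$ also determines the homomorphism onto $T$. Hence $T\in\mathbf R_{m+1}\cap\mathbf L_{m+1}$.

Read $U_i$ and $V_i$ as words, replacing $\omega$ by a positive integer $n$ such that all $n$th powers in $T$ are idempotent. In $U_{i+1}$ and $V_{i+1}$, the last $x_i$ and the first $y_i$ enclose $U_i$ and $V_i$, respectively. So $g_m(U_m)=\{z\}$ and $g_m(V_m)=\emptyset$. Thus $T$ is not in $\mathbf W_m=\mathbf R_m\vee\mathbf L_m$. □
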